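\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{example}{Example}
\newtheorem{rem}{Remark}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\cG}{\mathcal G}
\newcommand{\cC}{\mathcal C}
\newcommand{\eps}{\varepsilon}
\newcommand{\UT}{\mathrm{UT}}
\newcommand{\LT}{\mathrm{LT}}
\newcommand{\assumption}[2]{\par\medskip\noindent\emph{Assumption} #1:\\[1mm]
\fbox{\parbox{0.97\linewidth}{#2}}\par\medskip}

\begin{document}

\title{Typical distances in ultrasmall networks are determined locally}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{quote}
{\small {\bf Abstract:}
We show that the typical distance in an ultrasmall network with $N$ vertices can be read off from neighbourhoods of bounded radius. If the number of vertices within distance $r$ of a random vertex has tail exponent $\alpha_r$, the distance is $(2+o(1))\log\log N/\log\rho$, where $\rho=\lim\alpha_r^{-1/r}$. The lower bound holds for arbitrary graphs, and the upper bound needs only a small amount of uniform randomness. For inhomogeneous random graphs with a general kernel we find the order of the distance from truncated operator norms, and its value up to an additive constant when these norms grow polynomially. Preferential attachment with random outdegrees turns out to realise every factor between the classical values $2$ and~$4$.}
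\end{quote}

{\footnotesize\noindent\emph{MSC Classification:} Primary 05C80; Secondary 05C12, 60C05, 60J80.}

\section{Introduction}

Many random networks with $N$ vertices and power-law degrees of exponent $\tau\in(2,3)$ are \emph{ultrasmall}: two typical vertices of the giant component are at distance of order $\log\log N$. Cohen and Havlin~\cite{CH03} gave a heuristic derivation, and proofs have been found one class of models at a time. In rank-one random graphs and in the configuration model the distance is
$$\big(2+o(1)\big)\,\frac{\log\log N}{|\log(\tau-2)|},$$
see \cite{CL03,NR06,HHZ07}. In preferential attachment models the factor $2$ becomes $4$. The upper bound is due to Dommers et al.~\cite{DHH10} and the lower bound to Dereich, M\"onch and M\"orters~\cite{DMM12}, who proposed to view the two factors as two universality classes. Later work treats fluctuations~\cite{JK20}, truncated degrees~\cite{HK17}, the boundary case $\tau=3$~\cite{DMM17} and spatial models~\cite{ABF17,GGM22}. These results start from a particular form of the connection probabilities, or from bounds of a particular form. They do not say which property of a network makes it ultrasmall, or which property fixes the constant.
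\medskip

We answer both questions without reference to connection probabilities. The relevant quantity is the tail exponent $\alpha_r$ of the \emph{volume of a ball of fixed radius $r$} around a random vertex. The degree distribution is only the case $r=1$. Provided these exponents exist, a network is ultrasmall if and only if $\alpha_r<1$ for some $r$, and then its typical distance is
$$\big(2+o(1)\big)\,\frac{\log\log N}{\log\rho},\qquad\mbox{where }\rho=\lim_{r\to\infty}\alpha_r^{-1/r}.$$
The lower bound is deterministic. For the upper bound we need a linear number of uniformly placed shortcuts, with arbitrarily small density, while the rest of the network may be arbitrary. Such shortcuts are present in randomly perturbed graphs and in the usual non-spatial growth models. Earlier bounds on distances in randomly perturbed sparse graphs, such as \cite{BC88,KRS15}, are of order $\log N$.
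\medskip

The same methods apply to the inhomogeneous random graphs of Bollob\'as, Janson and Riordan~\cite{BJR07}. If the integral operator $T$ of the kernel is bounded, the typical distance is about $\log N/\log\|T\|$. If $\|T\|=\infty$, they show that it is $o(\log N)$, and to our knowledge its order has been determined only for special kernels. We find the order for every kernel that is bounded below and has a moment of order larger than one. If the norms of the truncated kernels grow polynomially, which includes all power laws with $\tau<3$, we find the distance up to an additive constant.
\medskip

Informally, the formula arises as follows. Among $x$ random vertices the largest ball of radius $r$ has about $x^{1/\alpha_r}$ vertices. Shortcuts turn these into a new random sample of comparable size. Thus $r+O(1)$ steps multiply the logarithm of the volume by $1/\alpha_r$, and for large $r$ the steps spent on shortcuts are negligible. Conversely, the tails of balls limit how fast the neighbourhood of \emph{any} set can grow, so that no better strategy exists. The factor $2$ appears because both endpoints have to travel to the hubs. In rank-one graphs $\alpha_r$ decays roughly like $(\tau-2)^r$, and in preferential attachment like $(\tau-2)^{r/2}$. Other rates occur naturally. We determine the rate for preferential attachment with random outdegrees, a model whose distances are listed as an open problem in~\cite{HZ25}, and find a continuum of universality classes between the two known ones.
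\medskip

Section~2 states the assumptions and the five theorems, and explains the counting inequalities behind the lower bounds. Section~3 contains the examples and Section~4 the proofs.

\section{Main results}

A \emph{network model} is a sequence $(\cG_N)$ of random graphs with vertex sets $[N]=\{1,\dots,N\}$. We write $d_N$ for the graph distance, $B_r(v)$ for the set of vertices within distance $r$ of $v$, and $B_r(A)=\bigcup_{v\in A}B_r(v)$. The largest component is $\cC_N$. The vertices $V,W$ are independent and uniform in $[N]$ or, where stated, in $\cC_N$. `With high probability' means with probability tending to one as $N\to\infty$. Positive constants $c,C$ may change from line to line.

Our first assumption bounds the tail of the volume of a ball from above.

\assumption{$\UT(r,\alpha)$}{The random variables $\frac1N\sum_{v=1}^N|B_r(v)|^{\alpha}$, $N\ge1$, are tight.}

\begin{theorem}\label{thm:low}
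If a network model satisfies $\UT(r,\alpha)$ for some $r\ge2$ and $\alpha>0$, then
$$d_N(V,W)\ge\Big(\frac{2(r-1)}{\log(1+r/\alpha)}-o(1)\Big)\log\log N\quad\mbox{with high probability.}$$
\end{theorem}

No independence is assumed, so the theorem also covers spatial and deterministic networks. For the converse we bound the same tail from below.

\assumption{$\LT(r,\alpha)$}{There is $c>0$ such that, for every sequence $\omega_N\to\infty$, with high probability
$$\#\{v\colon|B_r(v)|\ge x\}\ge Nx^{-\alpha}\quad\mbox{for all }x\in[\omega_N,N^c].$$}

Balls of bounded radius cannot detect global bottlenecks, as one sees by arranging $\sqrt N$ copies of a smaller network along a path. We exclude these by requiring shortcuts.

\assumption{SC}{For some $c>0$ one of the following holds.\\[1mm]
(a) $\cG_N$ is the union of an arbitrary random graph and an independent Erd\H os--R\'enyi graph with edge probability $c/N$, and $\UT(1,\alpha)$ holds for some $\alpha>1$.\\[1mm]
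(b) The graphs $\cG_N$ are connected, increasing in $N$ and adapted to a filtration $(\mathcal F_N)$. There is an $\mathcal F_{N+1}$-measurable set $E_{N+1}\subset[N]$, either empty or a pair with a common neighbour in $\cG_{N+1}$, such that almost surely, for all large $N$,
$$\P\big(E_{N+1}=\{u,v\}\,\big|\,\mathcal F_N\big)\ge cN^{-2}\quad\mbox{for all distinct }u,v\in[N].$$}

A connected growing network satisfies (b) if, with probability bounded away from zero, the new vertex makes two choices, each of which picks any given vertex with probability at least $c/N$. All other edges may be created by any rule.

\begin{theorem}\label{thm:up}
If a network model satisfies $\mathrm{SC}$ and $\LT(r,\alpha)$ for some $r\geq1$ and $\alpha\in(0,1)$, then $N/|\cC_N|$ is tight and, for $V,W\in\cC_N$,
$$d_N(V,W)\le\Big(\frac{2(r+2)}{\log(1/\alpha)}+o(1)\Big)\log\log N\quad\mbox{with high probability.}$$
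\end{theorem}

The two bounds meet as $r\to\infty$. Let
$$\alpha_r=1\wedge\sup\{\alpha\colon\UT(r,\alpha)\mbox{ holds}\},\qquad\alpha_r^*=1\wedge\inf\{\alpha\colon\LT(r,\alpha)\mbox{ holds}\},$$
so that $\alpha_r\le\alpha_r^*$. We call the model \emph{regular} if all $\alpha_r$ are positive and $\alpha_r^*/\alpha_r=e^{o(r)}$. In particular it is regular if each ball has a power-law exponent, in the sense that $\alpha_r=\alpha_r^*>0$. The following is our main result.

\begin{theorem}\label{thm:law}
For every regular network model satisfying $\mathrm{SC}$ the limit
$$\rho=\lim_{r\to\infty}\alpha_r^{-1/r}\in[1,\infty]$$
exists, and $\rho>1$ if and only if $\alpha_r^*<1$ for some $r$. In this case, for $V,W\in\cC_N$,
$$\frac{d_N(V,W)}{\log\log N}\longrightarrow\frac2{\log\rho}\quad\mbox{in probability.}$$
If $\rho=1$, then $d_N(V,W)/\log\log N\to\infty$ in probability for $V,W\in[N]$.
\end{theorem}

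For independent edges we can dispense with regularity and go beyond the ultrasmall regime. Given a symmetric measurable kernel $\kappa$ on a probability space $(\mathcal X,\mu)$, let $Tf(x)=\int\kappa(x,y)f(y)\,\mu(dy)$ and let $\|T\|\in[0,\infty]$ be its norm on $L^2(\mu)$.

\assumption{IR}{The vertices have independent types $x_1,\dots,x_N$ with law $\mu$. Given the types, the edges $\{i,j\}$ are present independently with probabilities $1\wedge\kappa(x_i,x_j)/N$. Moreover $\|T\|>1$, $\kappa\ge c_0>0$, and $\iint\kappa^{1+\eta}<\infty$ for some $\eta\in(0,1]$.}

Let $\nu(x)$ be the norm of the operator with kernel $\kappa\wedge x$, and put
$$D_N=\int_1^N\frac{dx}{x\log(1+\nu(x))}.$$

\begin{theorem}\label{thm:order}
Under Assumption $\mathrm{IR}$ the sequence $N/|\cC_N|$ is tight, and there are constants $0<c<C$ such that, for $V,W\in\cC_N$,
$$c\,D_N\le d_N(V,W)\le C\,D_N\quad\mbox{with high probability.}$$
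\end{theorem}

So the graph is ultrasmall exactly when $D_N=O(\log\log N)$. The distance has order $\log N/\log\log N$ if $\nu(x)$ grows like a power of $\log x$, and order $(\log N)^{1-\theta}$ if $\log\nu(x)$ has order $(\log x)^\theta$ with $0<\theta<1$.

Let $(Z_k)$ be the generation sizes of the branching process in which the root has a type with law $\mu$, and the children of a particle of type $x$ form a Poisson process with intensity $\kappa(x,y)\mu(dy)$. Let $\zeta$ be its survival probability, and define
$$f_0\equiv\tfrac1N,\qquad f_{k+1}=1-e^{-Tf_k},\qquad t(N)=\min\Big\{k\colon\int f_k\,d\mu\ge\zeta/2\Big\}.$$

\begin{theorem}\label{thm:exact}
If Assumption $\mathrm{IR}$ holds and $\liminf_{x\to\infty}\log\nu(x)/\log x>0$, then, for $V,W\in\cC_N$, the sequence $d_N(V,W)-2\,t(N)$ is tight.
\end{theorem}

We briefly describe the technique. The upper bounds follow the idea of climbing through layers to an inner core, as in \cite{CL03,NR06}, but our layers are defined by volumes of balls instead of degrees. The lower bounds discard paths that reach a hub too early, as does the truncated first moment method of~\cite{DMM12}. In place of path probabilities we use the following deterministic inequalities. Put
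$$\pi_k(v)=\prod_{i=0}^k\ \max_{u\in B_i(v)}|B_1(u)|.$$

\begin{lemma}\label{lem:count}
Consider any graph on $[N]$ and a nonempty set $A\subset[N]$ of density $a=|A|/N$.
\begin{itemize}
\item[(i)] For every $u$, at most $\Pi$ vertices $v\in B_k(u)$ satisfy $\pi_k(v)\le\Pi$. At most $N\Pi^2$ pairs $(v,w)$ satisfy $d_N(v,w)\le2k$ and $\pi_k(v),\pi_k(w)\le\Pi$.
\item[(ii)] If $\frac1N\sum_v|B_r(v)|^\alpha\le K$, then $|B_{r-1}(A)|\le(K+1)Na^{\alpha/(r+\alpha)}$.
\item[(iii)] If $\frac1N\sum_v|B_1(v)|^\alpha\le K$ with $\alpha>1$, then $|B_1(A)|\le K^{1/\alpha}Na^{1-1/\alpha}$.
\item[(iv)] For all $x>0$ and $r\geq0$ we have $|B_r(A)|\le x|A|+\#\{v\colon|B_{2r}(v)|\ge x\}$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Start a random walk at $u$ which moves from $z$ to a uniform element of $B_1(z)$. If $v\in B_k(u)$, there is a sequence $v=v_0,\dots,v_k=u$ with $v_i\in B_1(v_{i-1})$. The walk follows it backwards with probability at least $1/\pi_k(v)$, since $v_i\in B_i(v)$. The probabilities of being at $v$ at time $k$ sum to one, which gives the first claim. For the second, sum the first over $u\in B_k(v)$ and use $|B_k(v)|\le\pi_k(v)$.

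(ii) If $|B_r(v)|\le x$, then $\pi_{r-1}(v)\le x^r$. Hence (i) and Markov's inequality give $|B_{r-1}(A)|\le|A|x^r+KNx^{-\alpha}$. Choose $x=a^{-1/(r+\alpha)}$.

(iii) Apply H\"older's inequality to $\sum_{v\in A}|B_1(v)|$.

(iv) If $B_r(u)$ contains a vertex $v$ with $|B_{2r}(v)|<x$, then $|B_r(u)|<x$.
\end{proof}

\section{Examples}

The first example is a growing network with dependent edges, to which we apply Theorems~\ref{thm:low} and~\ref{thm:up}. The other two describe what the degree exponent alone implies.

\begin{example}[Preferential attachment with random outdegree]
This model was introduced by Deijfen et al.~\cite{DEHH09}, with a slightly different initial graph. Let $M_1,M_2,\dots$ be independent copies of a positive integer valued random variable $M\not\equiv1$ with finite mean $m$, and let $\delta>-\min\operatorname{supp}M$. Write $X_u(t)$ for $\delta$ plus the degree of $u$ in $\cG_t$, and $\Lambda_t=\sum_{u\le t}X_u(t)=2\sum_{u\le t}M_u+\delta t$.
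\begin{itemize}
\item $\cG_1$ is a single vertex with $M_1$ loops.
\item Vertex $t$ arrives with $M_t$ edges. Each of them independently picks $u<t$ with probability $X_u(t-1)/\Lambda_{t-1}$.
\end{itemize}
We assume that either $\P(M\ge x)=x^{1-\tau_0+o(1)}$ with $\tau_0\in(2,3)$, or $\E M^p<\infty$ for all $p<2$, in which case we put $\tau_0=3$. Let $\tau=\tau_0\wedge(3+\delta/m)$. For regularly varying outdegrees and $\tau<3$ this is the exponent of the degree distribution~\cite{DEHH09}.

\begin{prop}\label{prop:parid}
If $\tau<3$, then with high probability
$$d_N(V,W)=\big(4+o(1)\big)\,\frac{\log\log N}{|\log(\tau-2)|+|\log(\tau_0-2)|}.$$
\end{prop}

\begin{rem}
Fix $\tau\in(2,3)$ and take $\delta=m(\tau-3)$, which is admissible after adding a large constant to $M$. As $\tau_0$ moves from $\tau$ to $3$, the factor in front of $\log\log N/|\log(\tau-2)|$ takes every value in $[2,4]$.
\end{rem}

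\begin{proof}
Put $\rho_1=1/(\tau_0-2)$, $\rho_2=1/(\tau-2)$ and $\gamma_0=m/(2m+\delta)$, so that $\rho_2=\rho_1\vee\frac{\gamma_0}{1-\gamma_0}>1$. We always have $X_u(t)\ge cM_u$ and $\Lambda_t\ge ct$, and $\Lambda_t/t\to2m+\delta$ almost surely. Hence SC(b) holds, with $E_{N+1}$ given by the endpoints of the first two edges of vertex $N+1$ when these exist and are distinct.
\smallskip

\emph{Path probabilities.} Fix $a>\rho_1$ and $b>a\vee\rho_2$, and put $\gamma=b/(1+b)>\gamma_0$ and $\rho=\sqrt{ab}$. Condition on $(M_t)$ and let $q_t=M_t/\Lambda_{t-1}$. The law of large numbers and summation by parts give $\sum_{u<t<v}q_t\le\gamma\log(v/u)+C_0$ for all $u<v$, with an almost surely finite $C_0$.

Fix a self-avoiding path. Let $k_u(t)\le2$ be the number of its edges that join $u\le t$ to a vertex larger than $t$. With $x^{[k]}=x(x+1)\cdots(x+k-1)$ define
$$Y_t=\mathbf 1\{\mbox{all edges of the path inside $[t]$ are present}\}\prod_{u\le t}X_u(t)^{[k_u(t)]}.$$
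Given $\cG_{t-1}$, the increments of the $X_u$ are multinomial. Their mixed factorial moments are at most those of independent Poisson variables with means $q_tX_u(t-1)$. If $\Delta$ is Poisson with mean $qx$, then
$$\E(x+\Delta)^{[k]}\le(1+q)^kx^{[k]}\ \ (k\le2),\qquad\E\,\Delta(x+\Delta)^{[k]}\le q(1+q)^kx^{[k+1]}\ \ (k\le1),$$
and the expressions under these expectations are nonnegative combinations of falling factorials of $\Delta$. Therefore $\E[Y_t\,|\,\cG_{t-1}]\le(CM_t)^{k_t(t)}q_t^{j_t}(1+q_t)^{n_t}Y_{t-1}$. Here $j_t$ counts the edges of the path from $t$ to older vertices, and $n_t$ counts its edges $\{u,v\}$ with $u<t<v$. Iterating, we obtain an almost surely finite $C_1$, depending only on $(M_t)$, such that
\begin{equation}\label{eq:path}
\P\big(\mbox{the path is present}\,\big|\,(M_t)\big)\le\prod_{\text{edges }u<v}C_1M_uM_v\,u^{-\gamma}v^{\gamma-1}.
\end{equation}

\emph{Upper tails.} Fix $r$ and $K$, and let $\Omega=\{C_1\le K\}$. The \emph{profile} of a path $v_0,\dots,v_k$, $k\le r$, is the vector $z=(s_j,w_j)_{j\le k}$ with $s_j=\lfloor\log(N/v_j)\rfloor$ and $w_j=\lfloor\log M_{v_j}\rfloor$. Let $Q_z$ count the self-avoiding paths from $V$ with profile $z$. With $\Delta_j=s_j-s_{j-1}$ define
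$$\Theta_0=-s_0-(1+\tfrac1a)w_0,\qquad\Theta_j=\Theta_{j-1}+w_{j-1}-\tfrac{w_j}a-(1-\gamma)\Delta_j^++\gamma\Delta_j^-.$$
At most $Ne^{-s}$ vertices have first coordinate $s$, and $\E M^{1+1/a}<\infty$. Applying \eqref{eq:path} to the path and to its initial segments thus gives
$$\E[\mathbf 1_\Omega Q_z]\le Ce^{\Theta_k},\qquad\P(\Omega,\,Q_z>0)\le Ce^{-h},\qquad\mbox{where }h=-\min_j\Theta_j.$$
Let $u_j=h+\Theta_j+w_j$. Since $h+\Theta_j\ge0$ and $a\ge1$,
$$u_j+a(1-\gamma)\Delta_j^+\le a\,u_{j-1}+a\gamma\Delta_j^-.$$
We claim that $\Psi_j=u_j+\rho(1-\gamma)s_j$ satisfies $\Psi_j\le\rho\Psi_{j-1}$. If $\Delta_j\ge0$, multiply the last display by $\rho/a\ge1$ to get $u_j+\rho(1-\gamma)\Delta_j\le\rho u_{j-1}$. If $\Delta_j<0$, use $a\gamma=\rho^2(1-\gamma)$ to get $u_j\le\rho u_{j-1}+\rho^2(1-\gamma)(s_{j-1}-s_j)$. In both cases the claim follows.

As $\rho(1-\gamma)<1$ we have $\Psi_0\le h$. Hence $h+\Theta_k\le\rho^rh$, and all coordinates of $z$ are at most $Ch$. For $\alpha=\rho^{-r}/2$, H\"older's inequality yields
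$$\E[\mathbf 1_\Omega Q_z^\alpha]\le Ce^{-(1-\alpha)h+\alpha\Theta_k}\le Ce^{-h/2}.$$
This is summable over $z$, uniformly in $N$. Since $|B_r(V)|^\alpha\le\sum_zQ_z^\alpha$ and $K$ is arbitrary, $\UT(r,\rho^{-r}/2)$ holds. Theorem~\ref{thm:low} gives the lower bound on letting $r\to\infty$, $a\downarrow\rho_1$ and $b\downarrow\rho_2$.
\smallskip

\emph{The weight of the hubs.} Let $n=\lfloor N/2\rfloor$ and $X_u=X_u(n)$ for $u\le n$. Fix $1<b'<\rho_2$ and $\omega_N\to\infty$. We show that, for some $c>0$, with high probability
\begin{equation}\label{eq:mass}
\sum_{u\le n\colon X_u\ge z}X_u\ge Nz^{-1/b'}\quad\mbox{for all }z\in[\omega_N,N^c].
\end{equation}
If $\rho_2=\rho_1$, this follows from $X_u\ge cM_u$ and Chernoff's bound for the number of $u\le n$ with $M_u\ge z/c$.

Otherwise choose $\gamma'<\gamma_0$ with $\gamma'/(1-\gamma')>b'$. For $\sqrt n\le i\le t$ let $U_i(t)=\sum_{u\le i}X_u(t)\ge ci$. Fix a small $\eps>0$ and condition on $(M_t)$. For large $t$ the vertices in $(t,(1+\eps)t]$ bring at least $(1-\eps)\eps mt$ edges. Each of these hits $[i]$ with conditional probability at least $U_i(t)/((1+\eps)^2(2m+\delta)t)$. By Chernoff's bound, $U_i(\lfloor(1+\eps)t\rfloor)\ge(1+\eps)^{\gamma'}U_i(t)$ except with probability $e^{-c\sqrt n}$. So with high probability $U_i(n)\ge2c\,i(n/i)^{\gamma'}$ for all $i\in[\sqrt n,n]$. At least half of this amount comes from vertices with $X_u\ge z:=c(n/i)^{\gamma'}$. Their weight is thus at least a constant times $nz^{-(1-\gamma')/\gamma'}$, and varying $i$ gives \eqref{eq:mass}.
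\smallskip

\emph{Lower tails.} We now choose $1<b<b'$, and $1<a<a'<\rho_1$ if $\rho_1>1$, or $a=a'=1$ if $\rho_1=1$. Below, $x$ is an integer between $\omega_N$ and a sufficiently small power of $N$. Let $w=\lfloor x^a\rfloor$ if $\rho_1>1$, and $w=1$ otherwise. Call the vertices in $(n,N]$ \emph{young}. With high probability, for all $x$, at least $cNw^{-1-1/a'}$ young vertices have outdegree at least $2w$. Condition on $\cG_n$ and $(M_t)$ satisfying this, \eqref{eq:mass} and $\Lambda_N\le CN$. Each edge of a young vertex hits $u\le n$ with probability at least $cX_u/N$, whatever happened before.

Call $u\le n$ \emph{$x$-bad} if $X_u\ge x$ and either $|B_1(u)|<\sqrt x$, or $B_2(u)$ contains no $u'\le n$ with $X_{u'}\ge x^{ab}$. The first alternative has probability at most $e^{-cx}$, as one sees from the first edges of the young vertices. For the second, consider a young vertex of outdegree at least $2w$. Its first $w$ edges hit $u$ and its next $w$ edges hit such a $u'$ with probability at least $c(wx/N)(1\wedge wx^{-ab/b'})$. The second alternative therefore has probability at most
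$$\exp\big(-c\,x\,w^{-1/a'}(1\wedge wx^{-ab/b'})\big),$$
and the exponent is of order $x^{1-a/a'}$ if $\rho_1>1$ and $x^{1-b/b'}$ if $\rho_1=1$. By Markov's inequality there is $\eps>0$ such that, with high probability, at most $N\exp(-x^\eps)$ vertices are $x$-bad, for all $x$. By \eqref{eq:mass} and Chernoff's bound, with high probability at least $N/x$ young vertices have a neighbour $u$ with $X_u\ge x$, for all $x$.

Fix $k$, and let $x_0=x$ and $x_i=\lfloor x_{i-1}^{ab}\rfloor$. By the upper tails and Lemma~\ref{lem:count}(ii), with high probability fewer than $N/(2x)$ vertices lie within distance $2k+1$ of a vertex that is $x_i$-bad for some $i\le k$. Each of the remaining young vertices above is led in at most $2k+1$ steps to a vertex $u$ with $X_u\ge x_k$ that is not $x_k$-bad. So at least $N/(2x)$ vertices $v$ satisfy $|B_{2k+2}(v)|\ge\sqrt{x_k}\ge x^{(ab)^k/3}$, and $\LT(2k+2,4(ab)^{-k})$ holds. Theorem~\ref{thm:up} gives the upper bound on letting $k\to\infty$ and $ab\uparrow\rho_1\rho_2$.
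\end{proof}

\begin{rem}
The computation of the upper tails uses only \eqref{eq:path}. With $w_j=0$ it applies under Assumption $\mathrm{PA}(\gamma)$ of~\cite{DMM12}, for any $\rho>\sqrt{\gamma/(1-\gamma)}$. With $s_j=0$, $w_j=\lfloor\gamma\log(N/v_j)\rfloor$ and $a=b=\gamma/(1-\gamma)$ it applies under their Assumption $\mathrm{CM}(\gamma)$. To first order, both theorems of that paper are thus cases of Theorem~\ref{thm:low}.
\end{rem}
\end{example}

\begin{example}[General kernels with infinite variance]
Under Assumption IR let $w(x)=\int\kappa(x,y)\mu(dy)$ be the asymptotic expected degree of type $x$. A heavy tail of $w$ forces ultrasmall distances, whatever the shape of the kernel.

\begin{prop}
If $\mu\{w>y\}\ge y^{1-\tau}$ for some $\tau<3$ and all large $y$, then, for $V,W\in\cC_N$, the distance is of order $\log\log N$ and differs from $2t(N)$ by a tight sequence.
\end{prop}

\begin{proof}
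For $L>0$ put
\begin{equation}\label{eq:excess}
e_L(x)=\int(\kappa(x,y)-L)^+\mu(dy),\qquad\mbox{so that}\qquad\int e_L\,d\mu\le CL^{-\eta}.
\end{equation}
For $L=y^{2/\eta}$ and large $y$, Markov's inequality gives $\mu\{w-e_L>y/2\}\ge y^{1-\tau}/2$. Testing the truncated operator on the constant function, $\nu(L)^2\ge\|w-e_L\|_2^2\ge y^{3-\tau}/8$. Hence $\log\nu(x)$ has order $\log x$, and Theorems~\ref{thm:order} and~\ref{thm:exact} apply.
\end{proof}
\end{example}

\begin{example}[Arbitrary graphs with given degree exponent]
Cohen and Havlin~\cite{CH03} argued heuristically that no scale-free network with $\tau>2$ has distances below the order $\log\log N$. The following holds for every network model.

\begin{prop}\label{prop:any}
If $\tau>2$ and $\UT(1,\alpha)$ holds for all $\alpha<\tau-1$, then with high probability
$$d_N(V,W)\ge\big(2-o(1)\big)\frac{\log\log N}{\log\frac{\tau-1}{\tau-2}}.$$
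\end{prop}

\begin{proof}
By Lemma~\ref{lem:count}(iii) we may apply Lemma~\ref{lem:low} below with $s=1$ and $\beta=1-1/\alpha$.
\end{proof}
\end{example}

\section{Proofs}

\subsection{Proof of Theorem~\ref{thm:low}}

\begin{lemma}\label{lem:low}
Fix an integer $s\geq1$, and $\alpha>0$, $\beta,\eps\in(0,1)$, $K\ge1$. Consider graphs on $[N]$ with $\frac1N\sum_v|B_1(v)|^\alpha\le K$ and $|B_s(A)|\le KN(|A|/N)^\beta$ for all $A$. Let $J=\lfloor(1-\eps)\log\log N/\log(1/\beta)\rfloor$. Then the proportion of pairs at distance at most $2sJ$ tends to zero, uniformly over these graphs.
\end{lemma}

\begin{proof}
Let $x=\exp((\log N)^{1-\eps/2})$ and $A=\{v\colon|B_1(v)|>x\}$, so that $|A|\le KNx^{-\alpha}$. Iterating the hypothesis and using $\beta^J\ge(\log N)^{\eps-1}$,
$$\frac{|B_{sJ}(A)|}N\le K^{1/(1-\beta)}\big(Kx^{-\alpha}\big)^{\beta^J}\le C\exp\big(-\alpha(\log N)^{\eps/2}\big)\longrightarrow0.$$
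Every $v\notin B_{sJ}(A)$ has $\pi_{sJ}(v)\le x^{sJ+1}=N^{o(1)}$. By Lemma~\ref{lem:count}(i) only $N^{1+o(1)}$ pairs of such vertices are at distance at most $2sJ$.
\end{proof}

Under $\UT(r,\alpha)$, Lemma~\ref{lem:count}(ii) shows that the hypotheses hold with $s=r-1$ and $\beta=\alpha/(r+\alpha)$, with probability arbitrarily close to one if $K$ is large. This proves Theorem~\ref{thm:low}.

\subsection{Proof of Theorem~\ref{thm:up}}

In the next two lemmas $H$ is a fixed graph on $n$ vertices with balls $B^H_r$, and $S$ is an Erd\H os--R\'enyi graph on the same vertices with edge probability at least $c/n$. Let $d^*$ be the distance in $H\cup S$ when edges of $H$ have length one and edges of $S$ have length two. We fix $a\in(0,1)$ and $b>0$. All estimates are uniform in $H$.

The first lemma builds the inner core. It contracts blocks of vertices to obtain a denser random graph, a standard device for randomly perturbed graphs, see for example~\cite{AHK22}.

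\begin{lemma}\label{lem:core}
There is a constant $C$ with the following property. Let $r\geq1$ and $x\in[n^b,n^{1/4}]$ be integers, and suppose that $A=\{v\colon|B_r^H(v)|\ge x\}$ has at least $nx^{-a}$ elements. Then with high probability $A$ has $d^*$-diameter at most $Cr$.
\end{lemma}

\begin{proof}
Choose a maximal set of centres in $A$ whose $r$-balls are disjoint. Assign each vertex of such a ball to its centre, and each other vertex of $A$ to a centre within distance $2r$. The resulting cells are disjoint and cover $A$. Each has at least $x$ vertices, any two of which are at distance at most $4r$ in $H$.

Cut from each cell as many disjoint blocks of exactly $x$ vertices as possible. This uses at least half of each cell, so the number of blocks is $n'\ge nx^{-1-a}/2\ge\sqrt n/2$. Pairs of blocks are joined by $S$ independently, with a probability $p'\ge cx^2/(2n)$. Thus $n'p'\ge cx^{1-a}/4\ge(n')^{b(1-a)/2}$ for large $n$. An Erd\H os--R\'enyi graph whose mean degree is at least a fixed positive power of its size has bounded diameter with high probability~\cite{Bol81}. The claim follows.
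\end{proof}

\begin{lemma}\label{lem:climb}
Let $x_0,\dots,x_k$ and $r_1,\dots,r_k$ be positive integers, depending on $n$, with $x_0\to\infty$, $x_i\ge2x_{i-1}$ and $x_k\in[n^b,n^{1/4}]$. Suppose that
$$A_i=\{v\colon|B^H_{r_i}(v)|\ge x_i\}\quad\mbox{satisfies}\quad|A_i|\ge nx_{i-1}^{-a}\quad\mbox{for }1\le i\le k.$$
Then with high probability $H\cup S$ has a component with at least $n/x_0$ vertices. Moreover, uniformly in $v,w$, with high probability either $d^*(v,w)=\infty$ or
$$d^*(v,w)\le2\sum_{i=1}^k(r_i+2)+Cr_k+4x_0.$$
\end{lemma}

\begin{proof}
Write $S=S_1\cup S_2$ with independent Erd\H os--R\'enyi graphs of edge probability $p\ge c/(2n)$. By Lemma~\ref{lem:core}, with high probability $A_k$ has diameter at most $Cr_k$ using only $H$ and $S_1$.

Fix $v_1\in A_1$. Given $v_i\in A_i$ with $i<k$, choose a set $U_i$ of $\lfloor x_i/2\rfloor$ vertices of $B^H_{r_i}(v_i)$ outside $U_1\cup\dots\cup U_{i-1}$. This is possible because the union has at most $x_i/2$ elements. Examine the edges of $S_1$ between $U_i$ and $A_{i+1}\setminus(U_1\cup\dots\cup U_i)$. None of them has been examined before, and the second set has at least $nx_i^{-a}/2$ elements. Except with probability $\exp(-cx_i^{1-a}/12)$ one of them is present, and we let $v_{i+1}$ be its endpoint in the second set. The sum of these error probabilities tends to zero.

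Let $\mathcal K$ be the set of vertices within distance $\sum_{i<k}(r_i+2)$ of $A_k$, using only $H$ and $S_1$. We have shown that each vertex of $A_1$ lies in $\mathcal K$ with probability $1-o(1)$. By Markov's inequality, with high probability $|\mathcal K|\ge nx_0^{-a}/2\ge n/x_0$. This gives the first claim and a bound on the diameter of $\mathcal K$.

Condition on $S_1$ and on the edges of $S_2$ with no endpoint in $\mathcal K$. This determines the subgraph of $H\cup S$ induced on the complement of $\mathcal K$. Let $v\notin\mathcal K$ and consider its component in that subgraph. If it has at least $x_0$ vertices, then $x_0$ of them are within $x_0-1$ edges of $v$. One of these has an $S_2$-edge to $\mathcal K$, except with probability $\exp(-px_0|\mathcal K|)=o(1)$. If it has fewer than $x_0$ vertices, then it is either adjacent to $\mathcal K$ or a component of $H\cup S$. So with high probability either $d^*(v,\mathcal K)\le2x_0$, or the component of $v$ in $H\cup S$ has fewer than $x_0$ vertices. The same holds for $w$, and the second claim follows.
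\end{proof}

Fix $\alpha'\in(\alpha,1)$ and $D\in(1,1/\alpha')$. Let $x_0\to\infty$ with $x_0=o(\log\log n)$. Suppose that, for some $c'\in(0,\frac14]$,
\begin{equation}\label{eq:LTH}
\#\{v\colon|B_r^H(v)|\ge x\}\ge nx^{-\alpha'}\quad\mbox{for all integers }x\in[x_0,n^{c'}].
\end{equation}
Put $x_i=\lfloor x_{i-1}^D\rfloor$, and let $k$ be the last index with $x_k\le n^{c'}$. Then $x_k\ge n^{c'/D}$, and $k\le\log\log n/\log D$ for large $n$. Lemma~\ref{lem:climb} applies with $r_i=r$ and $a=D\alpha'$. Its bound is
\begin{equation}\label{eq:bound}
\Big(\frac{2(r+2)}{\log D}+o(1)\Big)\log\log n,
\end{equation}
and $D$ can be taken arbitrarily close to $1/\alpha$. It remains to find $H$ and $S$.
\smallskip

\emph{Case (a).} Write the Erd\H os--R\'enyi part of $\cG_N$ as the union of two independent graphs $S'$ and $S$ with equal edge probabilities. Let $H$ be the union of $S'$ and the arbitrary part. Then $n=N$, $\cG_N=H\cup S$, and $S$ is independent of $H$. Given the arbitrary part and $S'\cup S$, the edges of $\cG_N$ belong to $H$ independently, each with probability at least $\frac12$. We verify \eqref{eq:LTH} under this conditioning.

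By Lemma~\ref{lem:count}(iii) there is $\theta>0$ such that, with high probability, all $2r$-balls of $\cG_N$ have at most $N^{1-\theta}$ vertices. Let $A=\{v\colon|B_r(v)|\ge2^{r+1}x\}$. For small $c'$, Assumption $\LT(r,\alpha)$ gives $|A|\ge cNx^{-\alpha}$. For $v\in A$ fix a breadth-first spanning tree of $B_r(v)$. Each of its vertices stays connected to $v$ by tree edges in $H$ with probability at least $2^{-r}$. So with probability at least $2^{-r-1}$ a proportion at least $2^{-r-1}$ of them does, and then $|B^H_r(v)|\ge x$. These events are independent for vertices at distance more than $2r$. By Chebyshev's inequality at least $2^{-r-2}|A|$ of them occur, except with probability $CN^{1-\theta}/|A|\le CxN^{-\theta}$. If $c'<\theta/2$, we can sum over $x$ and obtain \eqref{eq:LTH} with high probability.

Consequently the proportion of pairs in $[N]^2$ whose distance is finite and exceeds \eqref{eq:bound} tends to zero in probability. Also $|\cC_N|\ge N/x_0$ with high probability. As $x_0$ may grow arbitrarily slowly, $N/|\cC_N|$ is tight, and the theorem follows.
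\smallskip

\emph{Case (b).} Fix $\eps\in(0,1)$, and let $n=\lceil(1-\eps)N\rceil$ and $H=\cG_n$. Then $H$ is connected and satisfies \eqref{eq:LTH} with high probability. We may assume $c\le1$ in SC(b). For $n<t\le N$ define $E_t'$ as follows. If the inequality in SC(b) holds at time $t-1$ and $E_t=\{u,v\}\subset[n]$, keep this pair with probability $cN^{-2}/\P(E_t=\{u,v\}\,|\,\mathcal F_{t-1})$. If the inequality holds and no pair is kept, let $E'_t$ be empty. If it fails, sample $E_t'$ independently, so that it equals each pair in $[n]$ with probability $cN^{-2}$ and is empty otherwise.

The $E_t'$ are independent, identically distributed and independent of $H$. With high probability at least $c_\eps N$ of them are nonempty, for some $c_\eps>0$, and all nonempty ones are pairs at distance at most two in $\cG_N$. The nonempty ones are independent uniform pairs. Taking a Poisson number of them, with mean $c_\eps N/2$, gives an Erd\H os--R\'enyi graph $S$ of the required kind, independent of $H$, with $d_N\le d^*$ on $[n]$ with high probability. Since $V,W\in[n]$ with probability at least $1-2\eps$, and \eqref{eq:bound} does not depend on $\eps$ to first order, the proof is complete.

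\subsection{Proof of Theorem~\ref{thm:law}}

Let $h_r=\frac1r\log(1/\alpha_r)$ and $h_r^*=\frac1r\log(1/\alpha^*_r)$, so that $h_r-h_r^*\to0$. Theorem~\ref{thm:low} with $\alpha=\alpha_r/2$ gives, with high probability,
\begin{equation}\label{eq:lowr}
\frac{d_N(V,W)}{\log\log N}\ge\frac{2(r-1)}{rh_r+\log(3r)}-o(1).
\end{equation}
If all $h_r^*$ vanish, then $h_r\to0$. So $\rho=1$, and the ratio diverges.

Otherwise Theorem~\ref{thm:up} shows that $N/|\cC_N|$ is tight, so that \eqref{eq:lowr} also holds for $V,W\in\cC_N$. For every $s$ with $h_s^*>0$ it bounds the same ratio from above by $2(s+2)/(sh_s^*)+o(1)$. Comparing the two bounds,
$$\liminf_{r\to\infty}h_r\ge\sup_s\frac{s\,h_s^*}{s+2}\ge\limsup_{s\to\infty}h_s.$$
The middle term is positive. Hence $h_r$ and $h_r^*$ converge to a limit $\log\rho\in(0,\infty]$, and both bounds converge to $2/\log\rho$.

\subsection{Proof of Theorem~\ref{thm:order}}

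We assume IR and write $g(s)=\log(1+\nu(e^s))$. This function is positive and nondecreasing, and $g(s)\le s+1$ for $s\geq0$. Thus $D_N=\int_0^{\log N}ds/g(s)\ge\log\log N$. We begin with a quantitative form of the usual branching process approximation.

\begin{lemma}\label{lem:couple}
Consider the graph with a kernel $\kappa'\le L$, where $1\le L\le N$. Explore it breadth-first from $V$ and from $W$, for at most $J$ steps each, where a step reveals the neighbours of one vertex and their types. Except with probability $O(J^2L^2/N)$, the two explorations are disjoint trees and agree with those of two independent branching processes with kernel $\kappa'$.

Moreover, there is a set $U$ of all but at most $2+2JL$ vertices in expectation with the following property. Given the explorations, the types in $U$ are independent with law $\mu$, and no edge inside $U$, or between $U$ and a discovered but unexplored vertex, has been examined.
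\end{lemma}

\begin{proof}
Obtain the graph from an Erd\H os--R\'enyi graph with edge probability $L/N$ by keeping each edge with probability $\kappa'(x_i,x_j)/L$. In each step reveal all new Erd\H os--R\'enyi edges at the current vertex, the types of their endpoints, and which edges are kept. Call a vertex touched once its type is revealed, and let $U$ consist of the untouched vertices. The expected number of touched vertices is at most $2+2JL$. So the probability that some new edge leads to a touched vertex is $O(J\cdot JL\cdot L/N)$.

If $j$ vertices are touched, the number of new edges to untouched vertices is binomial with parameters $N-j$ and $L/N$. This law is within total variation distance $(j+L)L/N$ of the Poisson law with mean $L$, and these errors also sum to $O(J^2L^2/N)$ in expectation. Thinning a Poisson number of independent types gives the offspring law of the branching process.
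\end{proof}

Fix $q<1$ with $q\|T\|>1$, and let $\kappa_x=q\,(\kappa\wedge x^{1/16})$.

\begin{lemma}\label{lem:grow}
For all large $x$ there is a positive integer $r(x)\le C\log x/g(\frac1{16}\log x)$ such that:
\begin{itemize}
\item[(i)] generation $r(x)$ of the branching process with kernel $\kappa_x$ has at least $x$ particles with probability at least $3x^{-1/4}$;
\item[(ii)] if $x\le N^{1/10}$, then with probability $1-O(N^{-1/2})$ the graph with kernel $\kappa_x$ has at least $Nx^{-1/4}$ vertices $v$ with $|B_{r(x)}(v)|\ge x$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $L=x^{1/16}$, and let $T_x$ be the operator of $\kappa_x$. Its norm $\lambda=q\nu(L)$ increases to $q\|T\|$ as $x\to\infty$. So for large $x$ we have $\lambda\ge1+c$ and $\log\lambda\ge c\,g(\log L)$. Being compact and self-adjoint with nonnegative kernel, $T_x$ has an eigenfunction $\varphi\ge0$ with eigenvalue $\lambda$ and $\|\varphi\|_2=1$. Then $\varphi\le L$, and hence $1/L\le\int\varphi\,d\mu\le1$.

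Let $Y_r$ be $\lambda^{-r}$ times the sum of $\varphi$ over generation $r$. This is a martingale with $\E Y_r\geq1/L$ and
$$\E Y_r^2=1+\sum_{i=1}^r\lambda^{-2i}\int T_x^i(\varphi^2)\,d\mu\le1+L\sum_{i=1}^r\lambda^{-i}\le CL.$$
By the Paley--Zygmund inequality, $Y_r\ge1/(2L)$ with probability at least $cL^{-3}=cx^{-3/16}$. In that case generation $r$ has at least $\lambda^r/(2L^2)$ particles. Taking $r(x)=\lceil\log(2L^2x)/\log\lambda\rceil$ proves (i).

Whether a ball has at least $x$ vertices is decided within $\lceil x\rceil$ steps of the exploration. By Lemma~\ref{lem:couple}, the proportion of vertices in (ii) has mean at least $2x^{-1/4}$ and variance $O(x^2L^2/N)$. Chebyshev's inequality gives (ii).
\end{proof}

\emph{Upper bound.} Write $\cG_N=H\cup S$, where $S$ is an independent Erd\H os--R\'enyi graph with edge probability $(1-q)c_0/N$. Given the types, the edges of $H$ are independent, with probabilities at least $q$ times those of $\cG_N$. So $H$ contains the graph with kernel $\kappa_x$ for each $x\le N^{1/10}$. Let $x_0\to\infty$ slowly, $x_i=x_{i-1}^2$, and let $k$ be the last index with $x_k\le N^{1/10}$. By Lemma~\ref{lem:grow}(ii), with high probability Lemma~\ref{lem:climb} applies with $a=\frac12$ and $r_i=r(x_i)$. With $s_i=\log x_i$,
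$$\sum_{i=1}^kr_i\le C\sum_{i=1}^k\frac{s_i}{g(s_i/16)}\le C\sum_{i=1}^k\int_{s_i/32}^{s_i/16}\frac{ds}{g(s)}\le CD_N.$$
As in case (a) above, this gives the tightness of $N/|\cC_N|$ and the upper bound.
\smallskip

\emph{Lower bound.} We first show that, for $x\ge1$ and $r\geq0$,
\begin{equation}\label{eq:tail}
\P(|B_r(V)|\ge x)\le Cx^{-1}\big(1+\nu(x^{2/\eta})\big)^r.
\end{equation}
Let $L=x^{2/\eta}$, and let $\cG'\subset\cG_N$ be the graph with kernel $\kappa\wedge L$. Weight each self-avoiding path of length $j$ from $V$ in $\cG'$ by a function $f\ge0$ of the type of its endpoint. The expected total weight is at most $\nu(L)^j\|f\|_2$. Taking $f=1$, the $r$-ball in $\cG'$ has at least $x$ vertices with probability at most $x^{-1}\sum_{j\le r}\nu(L)^j$.

If the $r$-balls in $\cG'$ and $\cG_N$ differ, then the endpoint of such a path with $j<r$ is joined to a vertex off the path by an edge not in $\cG'$. Given the path and its types, this has probability at most $1\wedge e_L$, evaluated at the type of the endpoint. By \eqref{eq:excess}, $\|1\wedge e_L\|_2\le CL^{-\eta/2}=C/x$. This proves \eqref{eq:tail}.

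Now let $x_i=\exp(4^i)$ and $r_i=\lfloor4^i/(8g(2\cdot4^i/\eta))\rfloor$. By \eqref{eq:tail}, $\P(|B_{2r_i}(V)|\ge x_i)\le Cx_i^{-3/4}$. Let $i_0\to\infty$ with $4^{i_0}\le\log\log N$. By Markov's inequality, with high probability at most $Nx_i^{-1/2}$ vertices have $|B_{2r_i}(v)|\ge x_i$, for all $i\ge i_0$. Lemma~\ref{lem:count}(iv) then shows that the $r_i$-neighbourhood of a set of density at most $x_i^{-3/2}$ has density at most $2x_i^{-1/2}\le x_{i-1}^{-3/2}$.

Start from a single vertex and the last index $k$ with $x_k^{3/2}\le N$, and iterate down to $i_0$. We find that every ball of radius
$$\sum_{i=i_0}^kr_i\ge c\int_{2\cdot4^{i_0}/\eta}^{8\cdot4^k/\eta}\frac{ds}{g(s)}-k\ge cD_N-C\log\log N$$
has $o(N)$ vertices. So with high probability $d_N(V,W)\ge cD_N-C\log\log N$.

Given the type $x$ of a vertex, its degree is binomial with mean at most $\int\kappa(x,y)\mu(dy)$. Hence $\UT(1,1+\eta)$ holds, and Proposition~\ref{prop:any} gives $d_N(V,W)\ge c\log\log N$ with high probability. The two bounds together yield $d_N(V,W)\ge cD_N$ with a smaller constant. This carries over to $V,W\in\cC_N$ because $N/|\cC_N|$ is tight.

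\subsection{Proof of Theorem~\ref{thm:exact}}

Let $L=N^{1/10}$. Let $\cG'\subset\cG_N$ be the graph with kernel $\kappa\wedge L$, and $Z'$ the corresponding subtree of the branching process $Z$. Put $\sigma(x)=\min\{k\colon Z_k\ge x\}$, and define $\sigma'(x)$ likewise for $Z'$. Note that
\begin{equation}\label{eq:fk}
\int f_k\,d\mu=1-\E(1-1/N)^{Z_k}.
\end{equation}
In both processes, the children of each particle include a Poisson number, with mean $c_0$, of roots of independent copies of the whole process. Hence $Z$ is almost surely unbounded if it survives, and
\begin{equation}\label{eq:restart}
\P\big(\sigma(y)<\infty,\ \sigma(x)>\sigma(y)+1+k\big)\le\exp\big(-c_0y\,\P(\sigma(x)\le k)\big).
\end{equation}
The same inequality holds for $\sigma'$. By our hypothesis on $\nu$, the numbers $r(x)$ of Lemma~\ref{lem:grow} are bounded, say by $R-1$. Taking $x=y^2$ we obtain, for large $y$,
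\begin{equation}\label{eq:double}
\P\big(\sigma(y)<\infty,\ \sigma(y^2)>\sigma(y)+R\big)\le\exp(-c_0\sqrt y),
\end{equation}
and the same for $\sigma'$ if $y\le L$. In particular $\zeta>0$. Put $a=\eta/(100R)$, $b=3aR$ and $\sigma_*=\sigma'(N^a)$.
\smallskip

\emph{Step 1: the generations before $\sigma_*$.} Any finite part of $Z$ belongs to $Z'$ for large $N$. So we can let $\omega\le\log N$ tend to infinity so slowly that, with high probability, one of two cases occurs:
\begin{itemize}
\item $Z=Z'$ dies out before generation $\log\log N$, and all generations are smaller than $\omega$;
\item $Z$ survives and $\sigma'(\omega^2)\le\log\log N$.
\end{itemize}
In the second case apply \eqref{eq:double} to those of the numbers $y_i=N^{a2^{-i}}$ that are at least $\omega$. With high probability $\sigma'(y_{i-1})\le\sigma'(y_i)+R$ for all of them, and so $\sigma_*\le C\log\log N$. Let $Z_j^*=\max_{i\le j}Z_i'$. For any $k\le C\log\log N$ it follows in both cases that, with high probability on the event $\{\sigma_*>k+1\}$,
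\begin{equation}\label{eq:prod}
\prod_{j=1}^{k+1}(2+Z_j^*)\le(2+\omega^2)^{k+1}\prod_{i\colon y_i\geq\omega}(3y_i)^R\le N^{2aR+o(1)}\le N^b.
\end{equation}
The left side bounds both $\pi_k$ at the root of $Z'$ and the number of particles in generations $0,\dots,k+1$.
\smallskip

\emph{Step 2: concentration of $\sigma_*$.} Let $m$ be the least integer with $\P(\sigma_*\le m)\ge\zeta/2$. Then $m\to\infty$ and $m\le C\log\log N$. Given $\eps\in(0,\zeta/8)$, choose $y$ with $e^{-c_0y\eps}<\eps/2$, and then $i$ with $\P(\sigma'(y)\le i)\ge\zeta-\eps/2$ for all large $N$. By \eqref{eq:restart}, $\P(\sigma_*\le k)\ge\eps$ implies $\P(\sigma_*\le k+i+1)\ge\zeta-\eps$. With $j=i+2$ we conclude that, for large $N$,
\begin{equation}\label{eq:tight}
\P(\sigma_*\le m-j)\le\eps,\qquad\P(\sigma_*\le m+j)\ge\zeta-\eps.
\end{equation}

\emph{Step 3: lower bounds.} Let $k=m-j-1$, and use Lemma~\ref{lem:couple} with $J=\lfloor L\rfloor$ to couple the explorations of $\cG'$ from $V$ and $W$ to copies of $Z'$. By \eqref{eq:prod} and \eqref{eq:tight}, with probability at least $1-\eps-o(1)$ we have $\sigma_*>k+1$ and $\pi_k(V)\le N^b$ in $\cG'$.

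Call a vertex \emph{exceptional} if it lies on an edge outside $\cG'$, or if its type $x$ has $e_L(x)>L^{-\eta/2}$. By \eqref{eq:excess} the expected number of exceptional vertices is at most $CNL^{-\eta/2}$. Apply Lemma~\ref{lem:count}(i) to $\cG'$. The probability that $\pi_k(V)\le N^b$ and the $k$-ball of $V$ contains an exceptional vertex is at most
$$CN^bL^{-\eta/2}=CN^{3\eta/100-\eta/20}\longrightarrow0.$$
This has three consequences.

First, $\pi_k(V)\le N^b$ holds in $\cG_N$ as well, with probability at least $1-\eps-o(1)$. Lemma~\ref{lem:count}(i) gives
\begin{equation}\label{eq:dlow}
\P\big(d_N(V,W)\le2(m-j-1)\big)\le2\eps+o(1).
\end{equation}

Second, by the coupling, with probability at least $1-\eps-o(1)$ we have $\sigma_*>k+1$, and generations $0,\dots,k$ of $Z'$ contain at most $N^b$ particles, all with $e_L\le L^{-\eta/2}$. Given $Z'$, the expected number of their children in $Z\setminus Z'$ then tends to zero. Hence
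\begin{equation}\label{eq:slow}
\P\big(\sigma(N^a)\le m-j\big)\le\eps+o(1),
\end{equation}
and \eqref{eq:fk} shows that $t(N)>m-j$ for large $N$.

Third, the same estimate with $k=\lceil\log\log N\rceil$ applies in the first case of Step~1. It shows that the component of $V$ in $\cG_N$ is then, with high probability, the finite tree found by the exploration. The same holds for $W$, and so
\begin{equation}\label{eq:conn}
\P(d_N(V,W)<\infty)\le\zeta^2+o(1).
\end{equation}

\emph{Step 4: upper bounds.} By \eqref{eq:double} there is a constant $R'$ such that $\sigma(N^2)\le\sigma_*+R'$ with high probability. With \eqref{eq:tight} and \eqref{eq:slow} we get $m-j<\sigma(N^2)\le m+j+R'$ with probability at least $\zeta-2\eps-o(1)$. A large generation is followed, with high probability, by one at least $c_0/2$ times as large. Hence $Z_{m+j+R'}\ge N\log N$ with probability at least $\zeta-2\eps-o(1)$, and \eqref{eq:fk} gives $t(N)\le m+j+R'$ for large $N$. Using one fixed value of $\eps$, we see that $t(N)-m$ is bounded.

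Finally, with probability at least $(\zeta-\eps)^2-o(1)$ the processes attached to $V$ and $W$ both have $\sigma_*\le m+j$. Stop each exploration when generation $\sigma_*$ has been discovered, which takes at most $(m+j)N^a\le J$ steps. The set $U$ of Lemma~\ref{lem:couple} has $n=N-o(N)$ elements with high probability. Let $x=\lfloor N^a\rfloor$. Since $q<1$, the graph $\cG'$ on $U$ contains the union of an $n$-vertex graph with kernel $\kappa_x$ and an independent Erd\H os--R\'enyi graph with edge probability $c/n$. By Lemmas~\ref{lem:grow}(ii) and~\ref{lem:core}, with high probability it contains a set $A$ of at least $nx^{-1/4}$ vertices with bounded diameter.

Given all this, each vertex of the two generations $\sigma_*$ is joined to each vertex of $A$ independently, with probability at least $c_0/N$. Both generations have at least $N^a$ vertices, so with high probability both are adjacent to $A$. Together with \eqref{eq:conn} this yields
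$$\P\big(2(m+j)+C<d_N(V,W)<\infty\big)\le2\eps+o(1).$$
As $\eps$ is arbitrary and $N/|\cC_N|$ is tight, this and \eqref{eq:dlow} show that $d_N(V,W)-2m$ is tight for $V,W\in\cC_N$. Since $t(N)-m$ is bounded, Theorem~\ref{thm:exact} follows.

\begin{thebibliography}{DEHH09}

\bibitem[ABF17]{ABF17} M.~A. Abdullah, M.~Bode, and N.~Fountoulakis. Typical distances in a geometric model for complex networks. \emph{Internet Mathematics}, 2017. arXiv:1506.07811.

\bibitem[AHK22]{AHK22} E.~Aigner-Horev, D.~Hefetz, and M.~Krivelevich. Minors, connectivity, and diameter in randomly perturbed sparse graphs. arXiv:2212.07192, 2022.

\bibitem[BC88]{BC88} B.~Bollob\'as and F.~R.~K. Chung. The diameter of a cycle plus a random matching. \emph{SIAM Journal on Discrete Mathematics}, 1:328--333, 1988.

\bibitem[BJR07]{BJR07} B.~Bollob\'as, S.~Janson, and O.~Riordan. The phase transition in inhomogeneous random graphs. \emph{Random Structures and Algorithms}, 31:3--122, 2007.

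\bibitem[Bol81]{Bol81} B.~Bollob\'as. The diameter of random graphs. \emph{Transactions of the American Mathematical Society}, 267:41--52, 1981.

\bibitem[CH03]{CH03} R.~Cohen and S.~Havlin. Scale-free networks are ultrasmall. \emph{Physical Review Letters}, 90:058701, 2003.

\bibitem[CL03]{CL03} F.~Chung and L.~Lu. The average distance in a random graph with given expected degrees. \emph{Internet Mathematics}, 1:91--113, 2003.

\bibitem[DEHH09]{DEHH09} M.~Deijfen, H.~van den Esker, R.~van der Hofstad, and G.~Hooghiemstra. A preferential attachment model with random initial degrees. \emph{Arkiv f\"or Matematik}, 47:41--72, 2009.

\bibitem[DHH10]{DHH10} S.~Dommers, R.~van der Hofstad, and G.~Hooghiemstra. Diameters in preferential attachment models. \emph{Journal of Statistical Physics}, 139:72--107, 2010.

\bibitem[DMM12]{DMM12} S.~Dereich, C.~M\"onch, and P.~M\"orters. Typical distances in ultrasmall random networks. \emph{Advances in Applied Probability}, 44:583--601, 2012.

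\bibitem[DMM17]{DMM17} S.~Dereich, C.~M\"onch, and P.~M\"orters. Distances in scale free networks at criticality. \emph{Electronic Journal of Probability}, 22, 2017.

\bibitem[GGM22]{GGM22} P.~Gracar, A.~Grauer, and P.~M\"orters. Chemical distance in geometric random graphs with long edges and scale-free degree distribution. \emph{Communications in Mathematical Physics}, 395:859--906, 2022.

\bibitem[HHZ07]{HHZ07} R.~van der Hofstad, G.~Hooghiemstra, and D.~Znamenski. Distances in random graphs with finite mean and infinite variance degrees. \emph{Electronic Journal of Probability}, 12:703--766, 2007.

\bibitem[HK17]{HK17} R.~van der Hofstad and J.~Komj\'athy. When is a scale-free graph ultra-small? \emph{Journal of Statistical Physics}, 169:223--264, 2017.

\bibitem[HZ25]{HZ25} R.~van der Hofstad and H.~Zhu. Logarithmic typical distances in preferential attachment models. arXiv:2502.07961, 2025.

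\bibitem[JK20]{JK20} J.~Jorritsma and J.~Komj\'athy. Weighted distances in scale-free preferential attachment models. \emph{Random Structures and Algorithms}, 57:823--859, 2020.

\bibitem[KRS15]{KRS15} M.~Krivelevich, D.~Reichman, and W.~Samotij. Smoothed analysis on connected graphs. \emph{SIAM Journal on Discrete Mathematics}, 29:1654--1669, 2015.

\bibitem[NR06]{NR06} I.~Norros and H.~Reittu. On a conditionally Poissonian graph process. \emph{Advances in Applied Probability}, 38:59--75, 2006.

\end{thebibliography}

\end{document}
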